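\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\def\M{\mathcal{M}}\def\A{\mathbb{A}}\def\T{\mathbb{T}}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}
\def\symp{\mathrm{Symp}}\def\orb{\mathcal{O}(\gamma)}
\def\per{\mathrm{per}}\def\loc{\mathrm{loc}}\def\D{\mathrm{D}}
\def\s{\mathrm{s}}\def\u{\mathrm{u}}\def\c{\mathrm{c}}
\def\sss{\mathrm{ss}}\def\uu{\mathrm{uu}}
\def\eps{\varepsilon}\def\pp{\varphi}\def\p{\partial}

\title{Symplectic blenders near whiskered tori of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
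\subjclass[2020]{37C29, 37D30, 37J11, 37J40}

\begin{document}

\begin{abstract}
We prove that a homoclinic orbit to a $d$-dimensional whiskered torus of a $C^s$ symplectic diffeomorphism ($s=1,\dots,\infty,\omega$) gives rise, after an arbitrarily $C^s$-small perturbation, to a symplectic blender of central dimension $d$. The case $d=1$, $s\ge2$ is a theorem of Li and Turaev. We then ask whether the perturbation is needed when the torus is a non-degenerate KAM-torus and the homoclinic orbit is transverse and partially hyperbolic. For $d=1$ it is never needed. For every $d\ge2$ there are maps for which it is needed, but they form a set of infinite codimension.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper is about the hyperbolic sets that accompany a homoclinic orbit to a whiskered torus of a symplectic map. We construct symplectic blenders near such orbits for tori of every dimension, and we determine the dimensions in which the blenders are always present in the unperturbed system.

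\subsection{Symplectic blenders near whiskered tori}

Blenders were discovered by Bonatti and D\'iaz \cite{BD}. They are hyperbolic sets whose stable or unstable set meets, in a $C^1$-robust way, discs of too small a dimension to meet it transversely. Nassiri and Pujals \cite{NP} introduced their symplectic version and found it in smooth perturbations of direct products. Guardia and Paradela \cite{GP} obtained symplectic blenders with two-dimensional center from a transverse homoclinic whose splitting is small compared with the twist, and Paradela \cite{Par} treated real-analytic perturbations of direct products with a center of any dimension.

Li and Turaev \cite[Theorem A]{LT} need neither a product structure nor a small splitting. They show that any homoclinic orbit to a one-dimensional whiskered torus with an irrational rotation number produces a symplectic blender after a $C^s$-small perturbation, $s=2,\dots,\infty,\omega$. The extension to tori of higher dimension is raised as a problem in \cite[Section 1.3]{LT} and in the introduction of \cite{Par}. Our first result solves it.

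Let $(\M,\Omega)$ be a compact symplectic manifold of dimension $2N$, smooth or real analytic, and let $\symp^s(\M)$ be the space of its $C^s$ symplectic diffeomorphisms. A \emph{whiskered torus} $\gamma$ of dimension $d$, $1\le d<N$, is a periodic isotropic torus whose orbit $\orb$ is partially hyperbolic with a $2d$-dimensional center. We call a $C^s$ torus \emph{rotational} if the period map on $\gamma$ is $C^s$-conjugate to a translation (possibly resonant), or if $d=1$ and this map preserves orientation and has an irrational rotation number. Full definitions are in Section~\ref{sec:def}.

\begin{thma}\label{A}
Let $f\in\symp^s(\M)$, $s=1,\dots,\infty,\omega$, have a rotational whiskered torus $\gamma$ of class $C^s$ and of any dimension $d$, with a homoclinic orbit $\Gamma$. Let $\hat V$ be a neighborhood of $\orb\cup\Gamma$. Then there is $g\in\symp^s(\M)$, arbitrarily $C^s$-close to $f$, with a symplectic blender of central dimension $d$ connected via $\hat V$ to a non-degenerate whiskered KAM-torus $\gamma_g$. If $s=\infty,\omega$, then $\gamma_g=\gamma$. If $s$ is finite, then $g$ and $\gamma_g$ are $C^\infty$, and $\gamma_g$ is $C^s$-close to $\gamma$.
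\end{thma}

\subsection{Blenders without perturbation}

The proof in \cite{LT} perturbs a transverse homoclinic until a cubic tangency appears. We work with the transverse homoclinic itself, under the condition

\smallskip
\noindent\textbf{(H)} $f\in\symp^\infty(\M)$ has a non-degenerate whiskered KAM-torus $\gamma$ of dimension $d$ with a transverse, partially hyperbolic homoclinic orbit $\Gamma$.
\smallskip

\noindent We say that $\Gamma$ \emph{carries blenders} if, for every neighborhood $\hat V$ of $\orb\cup\Gamma$, the map $f$ itself has a symplectic blender of central dimension $d$ connected to $\gamma$ via $\hat V$. The strongest statement one could hope for is that (H) always implies this. It holds exactly when $d=1$.

\begin{thma}\label{B}
If \textup{(H)} holds and $d=1$, then $\Gamma$ carries blenders.
\end{thma}

\begin{thma}\label{C}
For all $2\le d<N$ there is $f\in\symp^\infty(\T^{2N})$ satisfying \textup{(H)} whose homoclinic orbit $\Gamma$ does not carry blenders.
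\end{thma}

Theorem~\ref{B} requires no tangency, no small splitting and no further genericity. The example in Theorem~\ref{C} has an indefinite twist, and we do not know whether there is one with a definite twist. In any case such examples have infinite codimension, in the following sense. Call a family \emph{$m$-rich} if its parameters move independently the first $m$ Taylor coefficients of the splitting of the whiskers (Definition~\ref{def:rich}). Every map satisfying (H) belongs to $m$-rich families for all $m$.

\begin{thma}\label{D}
In an $m$-rich family with $\nu$ parameters, the set of parameters for which the homoclinic orbit does not carry blenders has Hausdorff dimension at most $\nu-m+3d$.
\end{thma}

All four theorems come from one model. An orbit near $\orb\cup\Gamma$ turns around $\gamma$ with some frequency $a$, follows $\Gamma$, turns $k$ times with a new frequency $b$, follows $\Gamma$ again, and acquires a frequency $c$. Up to a very small error,
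\begin{equation}\label{model}
u(b,c)-v(a,b)\in kb+\Z^d
\end{equation}
for two smooth functions $u,v$. If $b$ is far from resonances, the choice of $k$ places $c$ almost anywhere. A blender appears if one can always move on to a frequency that is again sufficiently non-resonant. For Theorem~\ref{D} we show this by counting parameters. For Theorem~\ref{B} we show that a failure would force \eqref{model} to be affine with rational coefficients, and that in this case preservation of area keeps the denominators large. For $d\ge2$ the denominators can decrease, which gives Theorem~\ref{C}.

We use several known ideas. The hyperbolicity of the return maps is the transversality--torsion mechanism of Cresson \cite{Cre}. The cross-form estimates follow \cite{GT,LT}, and analytic perturbations are built as in \cite{BT,LT}. The selection of parameters is in the spirit of Moreira and Yoccoz \cite{MY}. Lemma~\ref{lem:mob} uses the determinant method of Bombieri and Pila \cite{BP}.

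\subsection{Organization of the paper}
Section~\ref{sec:def} contains the definitions, and Section~\ref{sec:local} describes the local and transition maps. In Section~\ref{sec:cover} we reduce the existence of blenders to a covering property of \eqref{model}. Theorems~\ref{D}, \ref{A}, \ref{B} and \ref{C} are proved, in this order, in Sections~\ref{sec:D}--\ref{sec:C}.

\section{Definitions and detailed setting}\label{sec:def}

\subsection{Whiskered tori}
A compact invariant set is \emph{partially hyperbolic} if it has an invariant splitting $E^\sss\oplus E^\c\oplus E^\uu$ such that, for some norm and some $\lambda<1$, the norms of $\D f|_{E^\sss}$ and $\D f^{-1}|_{E^\uu}$ are less than $\lambda$ and those of $\D f^{\pm1}|_{E^\c}$ are less than $\lambda^{-1}$.

\begin{defi}[Whiskered tori]
Let $\gamma$ be the image of an isotropic embedding of $\T^d=\R^d/\Z^d$. Suppose that $f^\per(\gamma)=\gamma$ and that $\gamma,\dots,f^{\per-1}(\gamma)$ are disjoint, with union $\orb$. We call $\gamma$ a \emph{whiskered torus} if $\orb$ is partially hyperbolic, $T\gamma\subset E^\c$ and $\dim E^\sss=\dim E^\uu=N-d$.
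\end{defi}

The whiskers $W^\s(\gamma)$ and $W^\u(\gamma)$ are the unions of the strong-stable and strong-unstable leaves through $\orb$. A \emph{homoclinic orbit} is an orbit in their intersection outside $\orb$.

A whiskered torus is a \emph{KAM-torus} if it has a $C^\infty$ parametrization $\pp\in\T^d$ in which $f^\per$ is the translation by a Diophantine vector $\rho$. This means that $\|\xi\cdot\rho\|\ge\mathrm{const}\,|\xi|^{-\mathrm{const}}$ for $\xi\in\Z^d\setminus\{0\}$, where $\|\cdot\|$ is the distance to $\Z$. In a symplectic frame of $E^\c$ beginning with $\p_{\pp_1},\dots,\p_{\pp_d}$, the derivative of $f^\per$ is $\left(\begin{smallmatrix}I&\mathsf T(\pp)\\0&I\end{smallmatrix}\right)$. The mean of $\mathsf T$ is the \emph{twist}, and the torus is \emph{non-degenerate} if the twist is invertible.

Let $\A\supset\gamma$ be a local center manifold, and let $W^\s(\A)$, $W^\u(\A)$ be the center-stable and center-unstable manifolds. A homoclinic orbit $\Gamma$ is \emph{transverse} if the whiskers meet transversely along it. It is \emph{partially hyperbolic} if, at its points, the strong-unstable leaf is transverse to $W^\s(\A)$ and the strong-stable leaf is transverse to $W^\u(\A)$. Then $\orb\cup\Gamma$ is a partially hyperbolic set, and so is every compact invariant set close to it.

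\subsection{Blenders}
We use the notions of \cite[Section 2.1]{LT}, in their form for induced maps and with central dimension $d$. A \emph{basic set} is a zero-dimensional, transitive, locally maximal hyperbolic set.

\begin{defi}[Blenders]
Let $\Lambda$ be a basic set with an isolating neighborhood $U$ and a dominated splitting $E^\sss\oplus E^{\mathrm{ws}}\oplus E^{\mathrm{wu}}\oplus E^\uu$, where $E^{\mathrm{ws}}$ is contracted, $E^{\mathrm{wu}}$ is expanded, and both have dimension $d$. It is a \emph{cu-blender} of central dimension $d$ if there are non-empty $C^1$-open families $\mathcal D'\subset\mathcal D$ of $(N-d)$-discs in $U$, tangent to a strong-unstable cone field, such that
\begin{itemize}[nosep]
\item $\mathcal D'$ is at a positive distance from the boundary of $\mathcal D$;
\item every disc of $\mathcal D$ has a subdisc which a bounded positive number of iterations takes onto a disc of $\mathcal D'$ without leaving $U$.
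\end{itemize}
It is a \emph{symplectic blender} if it is a cu-blender for both $f$ and $f^{-1}$.
\end{defi}

Every disc of $\mathcal D$ then contains a point whose forward orbit stays in $U$. For the discs of $\mathcal D'$ this persists under $C^1$-small perturbations of $f$.

\begin{defi}[Connection]\label{def:conn}
A symplectic blender $\Lambda$ is \emph{connected to $\gamma$ via $\hat V$} if $U\subset\hat V$ and the following hold for both $f$ and $f^{-1}$:
\begin{enumerate}[(i),nosep]
\item $\orb\cup\Lambda$ is partially hyperbolic, with $E^\c=E^{\mathrm{ws}}\oplus E^{\mathrm{wu}}$ on $\Lambda$;
\item in some open set meeting $\Lambda$, the manifold $W^\u_\loc(\gamma)$ intersects transversely the local stable manifold of every point of $\Lambda$ in this set;
\item for every map $C^1$-close to $f$, every $(N-d)$-disc $C^1$-close to a local strong-unstable leaf of $\gamma$ contains a point whose forward orbit stays in $\hat V$ and, after a bounded time, in $U$.
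\end{enumerate}
\end{defi}

\section{Local map and transition map}\label{sec:local}

\subsection{Normal coordinates}\label{sec:normal}
Let $f$ and a rotational torus $\gamma$ be $C^\infty$. The derivatives of the iterates of $f$ grow subexponentially on $T\gamma$, hence on $E^\c/T\gamma\cong T^*\gamma$, hence on $E^\c$. By the theory of normal hyperbolicity \cite{Fen,HPS}, in a small enough neighborhood of $\gamma$ the manifolds $\A$, $W^{\s/\u}_\loc(\A)$ and their strong foliations have any prescribed finite smoothness. So there are Fenichel coordinates $(z,x,y)$, $z\in\A$, in which the strong-stable leaves are $\{z=\mathrm{const},y=0\}$ and the strong-unstable leaves are $\{z=\mathrm{const},x=0\}$. Here $x$ and $y$ are fibre coordinates in two vector bundles over $\A$, which need not be trivial.

Now assume (H). Take symplectic coordinates $(\pp,r)$ on $\A$ with $\gamma=\{r=0\}$ \cite{Wei}. As $\rho$ is Diophantine, finitely many steps of the Birkhoff normalization bring $f^\per|_\A$ to the form $(\pp+\rho+\nabla\mathcal H(r),\,r)+O(|r|^n)$, for any given $n$. The Hessian of $\mathcal H$ at $0$ is the twist, so we can replace $r$ by the frequency $\omega=\rho+\nabla\mathcal H(r)$. Put $z=(\pp,\omega)$ and $F(\pp,\omega)=(\pp+\omega,\omega)$. The \emph{local map} $T_0=f^\per$ then has the cross-form
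\begin{equation}\label{T0}
\bar z=F(z)+g_0(z)+g_1(z,x,\bar y),\qquad \bar x=g_2(z,x,\bar y),\qquad y=g_3(z,x,\bar y).
\end{equation}
Here $g_0=O(|\omega-\rho|^n)$ and $\D g_0=O(|\omega-\rho|^{n-1})$. The functions $g_1,g_2$ vanish for $x=0$, the functions $g_1,g_3$ vanish for $\bar y=0$, and $\|\p_xg_2\|,\|\p_{\bar y}g_3\|\le\lambda$. We call these $C^n$ coordinates \emph{normal of order $n$}.

For a smooth family, the parameters can be treated as extra central variables, so all these objects are $C^n$ in the parameters too. With the cut-off in the construction of $\A$ fixed, they depend continuously in $C^n$ on the family, taken with sufficiently many derivatives.

\subsection{Iterations of the local map}
The next lemma is a version of \cite[Lemma 1]{GT} and \cite[Lemma 3.1]{LT}.

\begin{lem}\label{lem:local}
Let $L\ge1$ and $n\ge30L^2$. There is $\sigma_0>0$ such that, for all large $k$, the data $(z_0,x_0,y_k)$ with $|\omega_0-\rho|\le3k^{-1/(2L)}$ and $|x_0|,|y_k|\le\sigma_0$ determine an orbit segment $(z_j,x_j,y_j)_{j=0}^k$ of $T_0$ for which the functions $z_k-F^k(z_0)$, $x_k$ and $y_0$ of the data are $O(k^{-11L})$ in $C^1$.
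\end{lem}

\begin{proof}
Fix $\mu\in(\lambda,1)$ and write $z_j=F^j(z_0)+\zeta_j$. At step $j$ use an orthonormal trivialization of the bundles near $F^j(z_0)$, from a fixed finite atlas. Consider the sequences with $|\zeta_j|\le1/k$, $|x_j|\le\sigma_0\mu^j$, $|y_j|\le\sigma_0\mu^{k-j}$, with the norm $\max_j(|\zeta_j|,\mu^{-j}|x_j|,\mu^{j-k}|y_j|)$. By \eqref{T0}, orbit segments are the fixed points of the operator
\[
\zeta_j\leftarrow\sum_{i<j}\D F^{j-1-i}(g_0+g_1)(z_i,x_i,y_{i+1}),\qquad x_{j+1}\leftarrow g_2,\qquad y_j\leftarrow g_3,
\]
with $g_2,g_3$ evaluated at $(z_j,x_j,y_{j+1})$.

In this norm $g_1$ and its derivative are $O(\mu^k)$, while $g_0$ and its derivative are $O(\epsilon_k)$ with $\epsilon_k=k^{-(n-1)/(2L)}$. Since $\|\D F^j\|=O(k)$, the first component is $O(k^2\epsilon_k)$ in $C^1$. As $\p_{z,\bar y}g_2=O(|x|)$ and $\p_{z,x}g_3=O(|\bar y|)$, the other two components have Lipschitz constant at most $(\lambda+O(\sigma_0))/\mu<1$. So the operator is a contraction of our set of sequences.

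Its derivative with respect to the data is $O(k)$, and hence so is that of the fixed point. Therefore $\zeta_k=O(k^3\epsilon_k)$ and $x_k,y_0=O(k\mu^k)$ in $C^1$. Finally, $k^3\epsilon_k\le k^{-11L}$.
\end{proof}

\subsection{Transition map}\label{sec:trans}
Take points $M^-\in\Gamma\cap W^\u_\loc(\gamma)$ and $M^+\in\Gamma\cap W^\s_\loc(\gamma)$ with $|y(M^-)|,|x(M^+)|<\sigma_0$. The \emph{transition map} $T_1$ is the iterate of $f$ that takes $M^-$ to $M^+$. For $P$ near $M^-$ put
\[
a=\omega(P),\qquad x=x(P),\qquad b=\omega(T_1P),\qquad y=y(T_1P).
\]
The whiskers through $M^-$ are $\{a=\rho,x=0\}$ and $\{b=\rho,y=0\}$. They are transverse, so $(a,x,b,y)$ is a chart. Let $\Pi$ be a small closed box in this chart, centered at $M^-=(\rho,0,\rho,0)$. Let $\hat u(P)=\pp(P)$ and $\hat v(P)=\pp(T_1P)$, lifted to $\R^d$, and set
\[
u(a,b)=\hat u(a,0,b,0),\qquad v(a,b)=\hat v(a,0,b,0).
\]
The strong-unstable leaves of $\gamma$ are $\{a=\rho,x=0,\hat u=\mathrm{const}\}$, and $W^\s(\A)$ is $\{y=0\}$. So the partial hyperbolicity of $\Gamma$ says that $\p_b\hat u$ and, symmetrically, $\p_a\hat v$ are invertible. Passing to $f^{-1}$ and changing the sign of $\pp$ exchanges $(a,x,\hat u)$ with $(b,y,-\hat v)$.

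The \emph{splitting function} $h$ is defined near $\psi=0$ by $u(\rho,h(\psi))-u(\rho,\rho)=\psi$.

\begin{rem}
The Taylor coefficients of $h$ of order less than $n/2$ are the same for all normal coordinates of order at least $n$. Indeed, consider the point $P$ with $y=0$ on the strong-unstable leaf labelled by $\psi$. The orbit of $T_1P$ stays near $\gamma$ for a time $k\asymp|\psi|^{-n/2}$. Hence $P$ is exponentially close in $k$ to the point given by any other normal coordinates. The mean angular velocity of the orbit during this time is $h(\psi)+O(|\psi|^{n/2})$ in either system. Changing $M^\pm$ does not affect these coefficients either.
\end{rem}

\begin{defi}[Rich families]\label{def:rich}
Let $\{f_\eps\}$, with $\eps$ in an open subset of $\R^\nu$, be a $C^\infty$ family satisfying (H), whose tori and homoclinic orbits depend smoothly on $\eps$ and whose rotation vector $\rho$ is constant. It is \emph{$m$-rich} if
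\[
J(\eps)=\big(\p_{\psi_1}^jh_\eps(0)\big)_{j=1}^m\in\R^{dm}
\]
is a submersion, and so is the corresponding map for $f_\eps^{-1}$.
\end{defi}

\section{Existence of blenders}\label{sec:cover}

A \emph{state} is a pair $(a,b)$ close to $(\rho,\rho)$. A \emph{step} with time $k$ leads from $(a,b)$ to $(b,c)$ if \eqref{model} holds. We fix $L\ge1$ and normal coordinates of order $n\ge30L^2$.

\begin{defi}[Covering]
The map $f$ has the \emph{covering property at scale $\delta$} if there is a set $\mathcal B\subset\{|a-\rho|,|b-\rho|\le2\delta\}$ containing $(\rho,\rho)$ such that, from every state within $\delta^L$ of $\mathcal B$, one can reach $\mathcal B$ in one or two steps with times $k\in[\delta^{-1},\delta^{-L}]$ and with new frequencies $|c-\rho|\le\delta$.
\end{defi}

\begin{prop}\label{prop:cover}
Assume \textup{(H)}. If each of $f$ and $f^{-1}$ has the covering property at arbitrarily small scales, then $\Gamma$ carries blenders.
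\end{prop}

\begin{proof}
\textbf{(1) A horseshoe.} Let $k_0$ be large. A \emph{branch} is a pair $(k,\ell)\in\Z\times\Z^d$ with $k\ge k_0$ and $|\ell/k-\rho|\le k^{-1/(2L)}$. By Lemma~\ref{lem:local}, points $P=(a,x,b,y)$ and $\bar P=(\bar a,\bar x,\bar b,\bar y)$ of $\Pi$ with $|b-\rho|\le3k^{-1/(2L)}$ satisfy $\bar P=T_0^kT_1P$ whenever
\begin{equation}\label{branch}
\bar a=b+e_1,\qquad \hat u(\bar P)=\hat v(P)+kb-\ell+e_2,\qquad \bar x=e_3,\qquad y=e_4,
\end{equation}
where the $e_i$ are certain functions of $(P,\bar P)$ that are $O(k^{-11L})$ in $C^1$. The second equation reads $b=\ell/k+(\hat u(\bar P)-\hat v(P)-e_2)/k$. So \eqref{branch} defines a cross-map $(a,x,\bar b,\bar y)\mapsto(\bar a,\bar x,b,y)$ on the whole box. It has Lipschitz constant $O(1/k)$, and its image lies within $2k^{-1/(2L)}$ of the center.

Along $k$ iterations of $T_0$ the strong-unstable coordinate grows at least by the factor $\lambda^{-1}$ at each step. Hence, if $\Pi$ is small, $\bar P$ is the first return of $P$ to $\Pi$, and different branches have disjoint domains.

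Let $\mathcal I$ be any finite set of branches. By the contraction principle applied to the cross-maps, every bi-infinite sequence in $\mathcal I$ is realized by a unique orbit. These orbits form a basic set $\Lambda$ of index $N$. Its local stable manifolds in $\Pi$ are graphs of functions $(a,x)\mapsto(b,y)$ of slope $O(1/k_0)$. The union $U$ of $\Pi$ and the orbit segments of the branches in $\mathcal I$ is an isolating neighborhood, by the first-return property.

If $\Pi$ is small and $k_0$ is large, then $U$ is as close to $\orb\cup\Gamma$ as we wish. This gives $U\subset\hat V$, the dominated splitting, and condition (i) of Definition~\ref{def:conn}. Condition (ii) holds in $\Pi$, where $W^\u_\loc(\gamma)=\{a=\rho,x=0\}$, and symmetrically in $T_1\Pi$.

\textbf{(2) Cones.} Take $C_1>4(1+\sup\|(\p_b\hat u)^{-1}\p_y\hat u\|)$ and let $\mathcal C^\uu=\{|\Delta(a,x,b)|\le C_1|\Delta y|\}$. Let $\bar\Delta$ be the image of $\Delta\in\mathcal C^\uu$ under a branch. The last equation in \eqref{branch} gives $|\Delta|=O(k^{-11L})|\bar\Delta|$. The others then give
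\[
|\Delta\bar a|+|\Delta\bar x|+|\D\hat u\,\bar\Delta|=O(k^{1-11L})|\bar\Delta|.
\]
So $\bar\Delta$ lies in the interior of the cone with constant $C_1/2$.

\textbf{(3) Discs.} Let $\delta$ be a small scale at which $f$ has the covering property, and put $\sigma=\delta^{10L}$. Let $\mathcal D$ consist of the discs in $\Pi$ that are tangent to the interior of $\mathcal C^\uu$, are graphs over a neighborhood of $\{|y|\le\sigma\}$, and meet $\{y=0\}$ at a point with $|x|<\sigma$ and $\operatorname{dist}((a,b),\mathcal B)<\delta^L$. We call this $(a,b)$ the \emph{position} of the disc. Define $\mathcal D'$ likewise, with $C_1/2$, $|y|\le2\sigma$, $|x|<\sigma/2$ and $\delta^L/2$.

Consider a step from $(a_0,b_0)$ to $(b_0,c)$ as in the covering property, with $u(b_0,c)-v(a_0,b_0)=kb_0-\ell$. Then $|\ell/k-\rho|=O(\delta)$, which is less than $\delta^{1/2}\le k^{-1/(2L)}$, so $(k,\ell)$ is a branch. Take a disc as above with position $(a_0,b_0)$, and let $P$ be its point with coordinate $y$. For each $|\bar y|\le3\sigma$ we solve \eqref{branch} for $(y,\bar a,\bar x,\bar b)$. The first three equations determine $\bar P$ as a function of $y$ with Lipschitz constant $O(k)$, because $\p_b\hat u$ is invertible. The last equation is then a contraction in $y$. We obtain
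\[
y,\ \bar x,\ \bar a-b_0=O(k^{-11L}),\qquad \bar b-c=O(\sigma+k^{1-11L})=O(\delta^{10L}).
\]
So the image contains a graph over $\{|\bar y|\le3\sigma\}$ whose position is $(b_0,c)+O(\delta^{10L})$. A second step multiplies this error by at most $O(\delta^{-L})$. In both cases we arrive at a disc of $\mathcal D'$. Thus $\Lambda$ is a cu-blender as soon as $\mathcal I$ contains the finitely many branches used here.

The strong-unstable leaf through $M^-$ has position $(\rho,\rho)\in\mathcal B$, so it and the nearby leaves contain discs of $\mathcal D'$. The translation on $\gamma$ is minimal. Hence every local strong-unstable leaf of $\gamma$ has an iterate, of bounded order, that contains such a disc. This is a $C^1$-open property of the leaf and of the map, and (iii) follows.

Finally, apply (2) and (3) to $f^{-1}$, possibly at another scale, and add the branches used there to $\mathcal I$.
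\end{proof}

\section{Rich families: proof of Theorem~\ref{D}}\label{sec:D}

Let $L_0$ be a large constant, and put
\[
K=\delta^{-(m+1)d-1},\qquad \eta=\delta^{L_0},\qquad k_*=K^{d+1}/\eta .
\]
Choose $L$ with $k_*=o(\delta^{-L})$. We work in a small ball of parameters on which normal coordinates of order $n\ge30L^2$ are defined. Below, exponents denoted by $C$ depend only on $d$ and $m$. Let
\[
\mathcal N(\eta)=\{b:\ \|\xi\cdot b\|\ge\eta\ \text{ for all }\xi\in\Z^d,\ 0<|\xi|\le K\}.
\]
The Erd\H os--Tur\'an--Koksma inequality \cite{KN} bounds the discrepancy of a finite sequence in $\T^d$ by a constant times $1/K$ plus the sum of the moduli of its Fourier coefficients with $0<|\xi|\le K$. For $b\in\mathcal N(\eta)$ and $k_*$ consecutive terms of $\theta+kb$, the bound is $O(1/K)$. So these terms visit every cube of side $\delta^{m+1}$.

We test the covering property with
\[
\mathcal B=\{|a-\rho|\le2\delta,\ |b-\rho|\le\delta,\ b\in\mathcal N(2\eta)\}.
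\]
For large $L_0$ this set contains $(\rho,\rho)$, since $\rho$ is Diophantine. The states within $\delta^L$ of $\mathcal B$ have $b\in\mathcal N(\eta)$ and $|b-\rho|\le2\delta$. Let $h_\eps(\cdot,b)$ be the local inverse of $c\mapsto u(b,c)-u(b,\rho)$, so that $h_\eps(0,b)=\rho$. A step with time $k$ gives $c=h_\eps(\theta+kb,b)$, where $\theta=v(a,b)-u(b,\rho)\in\T^d$.

Choose a net of pairs $(\theta',b')$, with $b'\in\mathcal N(\eta)$ and $|b'-\rho|\le2\delta$, that approximates every such pair $(\theta,b)$ within $\eta$ in $\theta$ and within $\eta/k_*$ in $b$. It can be taken with at most $\delta^{-C}\eta^{-3d}$ elements. For each element choose $k_1,\dots,k_m\in[\delta^{-1},2k_*]$ such that
\[
\psi^i:=\theta'+k_ib'=i\,c_0\delta\,e_1+O(\delta^{m+1})\pmod{\Z^d}.
\]
Here $e_1$ is the first basis vector, and $c_0>0$ is so small that $|h_\eps(\psi^i,b')-\rho|\le\delta/2$. These choices do not depend on $\eps$.

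Suppose that the covering property fails for $f_\eps$ at scale $\delta$. Then some state cannot reach $\mathcal B$ in one step, and in particular not with the times $k_i$ of a nearby element of the net. For this element, each of the $m$ points $h_\eps(\psi^i,b')$ is within $O(\eta)$ of a hyperplane $\xi\cdot c\in\Z$ with $|\xi|\le K$. Hence the vector $(h_\eps(\psi^i,b'))_{i=1}^m$ lies in a fixed union of $\delta^{-C}\eta^{-(d-1)m}$ cubes of side $\eta$.

Form the divided differences of orders $j=1,\dots,m$ of the values $\rho$, $h_\eps(\psi^1,b')$, \dots, $h_\eps(\psi^m,b')$ at the nodes $0,c_0\delta,\dots,mc_0\delta$, and multiply them by $j!$. This operation is affine with norm $O(\delta^{-m})$. Its result $J_\delta(\eps)$ is $O(\delta)$-close to $J(\eps)$ in $C^1$, so it is a submersion, uniformly in $\delta$. The preimage under $J_\delta$ of a cube of side $\eta$ is covered by $O(\eta^{dm-\nu})$ such cubes. Altogether, the parameters at which covering fails at scale $\delta$ are covered by
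\[
\delta^{-C}\,\eta^{-3d}\,\eta^{-(d-1)m}\,\eta^{dm-\nu}=\eta^{-(\nu-m+3d+C/L_0)}
\]
cubes of side $\eta$.

The parameters at which it fails at all small scales therefore form a set of Hausdorff dimension at most $\nu-m+3d+C/L_0$. The same holds for $f_\eps^{-1}$. Apply Proposition~\ref{prop:cover}, cover the parameter domain by countably many balls, and let $L_0\to\infty$. \qed

\section{General homoclinic orbits: proof of Theorem~\ref{A}}

\subsection{Smooth and analytic cases}\label{sec:inf}
Let $s=\infty,\omega$. We make finitely many perturbations of the form $f_\eps=G_\eps\circ f$, where $G_\eps$ is the time-one map of a Hamiltonian $\sum\eps_iH_i$ with $H_i\in C^s(\M)$.

In steps (1) and (3) we construct $C^\infty$ functions $H_i$ that vanish near $\orb$ and for which a certain map of $\eps$, built from finitely many derivatives of the objects of Section~\ref{sec:local}, is a submersion at $0$. This suffices also for $s=\omega$. By Cartan's theorems \cite{Car} there is an analytic function $\varsigma\ge0$ whose zero set is $\orb$. Replace $H_i$ by $\varsigma^2$ times an analytic approximation \cite{Gra} of $H_i/\varsigma^2$. If the approximation is close with enough derivatives, the submersion property persists, by Section~\ref{sec:normal}. In both cases $f_\eps$ and $f$ have the same $1$-jet along $\orb$.

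\textbf{(1) Transversality and partial hyperbolicity.} The whiskers are Lagrangian, and along them $TW^\s(\A)$ and $TW^\u(\A)$ are the $\Omega$-orthogonal complements of the strong-stable and strong-unstable leaves. Both facts follow from the invariance of $\Omega$ and the growth rates. So at $M\in\Gamma$ we have two isotropic flags, $E^\uu\subset TW^\u(\gamma)$ and $E^\sss\subset TW^\s(\gamma)$. The orbit is transverse and partially hyperbolic exactly when $\Omega$ pairs the corresponding members of the flags non-degenerately. The symplectic group acts transitively on such flags, and this condition on their relative position is open and dense.

Let the $H_i$ be supported near $M$ and span, close to $M$, the polynomials of degree one and two in a Darboux chart. Let $M^\u(\eps)$ and $M^\s(\eps)$ be smooth continuations of $M$ in its strong-unstable and strong-stable leaves. Consider the map that sends $\eps$ to $M^\u(\eps)-M^\s(\eps)$ and to the unstable flag at $M^\u(\eps)$, the latter written in a smoothly varying symplectic frame in which the stable flag at $M^\s(\eps)$ is constant. It is a submersion at $0$, hence open. So for some arbitrarily small $\eps$ the two points coincide and the flags are in general position. The resulting homoclinic orbit is transverse and partially hyperbolic, and it persists in the next steps.

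\textbf{(2) KAM property.} Let $\pp$ be a $C^s$ parametrization of $\gamma$, chosen so that $f^\per|_\gamma$ is a translation if there is such a choice. Since $\gamma$ is isotropic, there are $H_1,\dots,H_d\in C^s(\M)$ that vanish on $\orb$ and whose Hamiltonian vector fields equal $\p_{\pp_i}$ on $\gamma$ and zero on $\orb\setminus\gamma$. For $s=\omega$ this is again Cartan's Theorem B. Then $f_\eps^\per|_\gamma$ is $f^\per|_\gamma$ followed by the translation by $\eps$.

If $f^\per|_\gamma$ is a translation, choose $\eps$ so that the new one is Diophantine. Otherwise $d=1$ and the rotation number is continuous and strictly monotone at $\eps=0$, so it is Diophantine for some arbitrarily small $\eps$. By the Herman--Yoccoz theorem \cite{Yoc}, a $C^s$ circle diffeomorphism with a Diophantine rotation number is $C^s$-conjugate to a rotation.

Now take the $H_i$ for the linearizing parametrization, and compose with the time-$t$ map of $\frac12\sum H_i^2$. This map fixes $\orb$ pointwise, and its derivative on $\gamma$ is $\Delta\mapsto\Delta+t\sum dH_i(\Delta)\,\p_{\pp_i}$. It adds $\pm tI$ to the twist, which is therefore invertible for small $t\ne0$. Condition (H) now holds.

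\textbf{(3) A rich family.} In the chart of Section~\ref{sec:trans}, the whisker $W^\u(\gamma)$ has coordinates $(b,y)$. Consider on it the vector fields $\dot b=\mathsf p(b-\rho)$, $\dot y=0$, where $\mathsf p$ is a polynomial map of degree at most $m$ with $\mathsf p(0)=0$. They extend to Hamiltonian vector fields, since $W^\u(\gamma)$ is Lagrangian. Transport them by $f$ to a point of $\Gamma$ between $M^-$ and $M^+$ that lies away from $\orb$, and cut the Hamiltonians off.

The resulting perturbations do not change the local map, and the derivative of $h$ in the direction $\mathsf p$ is $\mathsf p(h(\psi)-\rho)$. As $h$ is a local diffeomorphism, these derivatives realize every $m$-jet along the $\psi_1$-axis that vanishes at $0$. So $J$ is a submersion, and it remains one after we smooth the Hamiltonians. Adding the same construction for $f^{-1}$ gives an $m$-rich family. With $m=3d+1$, Theorem~\ref{D} provides arbitrarily small $\eps$ for which $g=f_\eps$ has the required blender.

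\subsection{Finite regularity}
The following lemma reduces this case to $s=\infty$. For $d=1$ and $s\ge2$ a reduction of this kind is proved in \cite[Section 6.1]{LT} by a different argument.

\begin{lem}
Under the hypotheses of Theorem~\ref{A} with $s$ finite, there is a $C^\infty$ symplectic map, arbitrarily $C^s$-close to $f$, with a $C^\infty$ rotational whiskered torus $C^s$-close to $\gamma$ and a homoclinic orbit to it in $\hat V$.
\end{lem}

\begin{proof}
\textbf{(1) Smoothing the torus.} In a suitable Darboux chart $(q_1,q_2,p_1,p_2)$, the torus is locally a $C^s$ graph over $q_1\in\R^d$, and $p_1dq_1+p_2dq_2=dS$ on it with $S\in C^s$. Let a superscript $\epsilon$ denote mollification in $q_1$, and let $\chi$ be a cut-off function. Keep $p_2$, put
\[
\tilde q_2=q_2+\chi(q_2^\epsilon-q_2),\qquad \tilde S=S+\chi(S^\epsilon-S),
\]
and define $\tilde p_1$ by $\tilde p_1dq_1=d\tilde S-p_2d\tilde q_2$. The new graph is isotropic, and
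\[
(\tilde p_1-p_1)dq_1=\big[S^\epsilon-S-p_2(q_2^\epsilon-q_2)\big]d\chi+\chi\big[(p_1^\epsilon-p_1)dq_1+(p_2dq_2)^\epsilon-p_2dq_2^\epsilon\big].
\]
This tends to $0$ in $C^s$. After $s$ differentiations, the only term that needs an argument has the form $(p_2\,\p w)^\epsilon-p_2\,\p w^\epsilon$ with $w$ continuous, and it tends to $0$ uniformly by Friedrichs' commutator lemma.

Where $\chi=1$, both $\tilde q_2$ and $\tilde S$ are smooth. In that region we mollify $p_2$ with a second cut-off and redefine $\tilde p_1$ by the same formula. These operations preserve smoothness wherever it already holds. After finitely many of them we obtain a smooth isotropic embedding $\tilde\iota$ that is $C^s$-close to the parametrization $\iota$ of $\gamma$.

\textbf{(2) Smoothing the map.} If $f_\gamma=\iota^{-1}f^\per\iota$ is a translation, let $\tilde f_\gamma=f_\gamma$. Otherwise let $\tilde f_\gamma$ be a smooth $C^s$-approximation with the same irrational rotation number. By \cite{Zeh}, $f$ has smooth symplectic $C^s$-approximations $\tilde f$. Composing with a small smooth symplectic isotopy, we arrange that $\tilde f f^{-1}$ has zero flux.

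The smooth isotropic embeddings $\iota_0=\tilde f^\per\tilde\iota$ and $\iota_1=\tilde\iota\tilde f_\gamma$ are $C^s$-close to each other. A primitive of $\Omega$ near $\gamma$ has the same periods on both, because $f^\per$ is exact near $\gamma$ and the flux is zero. Identify a neighborhood of the diagonal in $\M\times\overline{\M}$ with a neighborhood of the zero section of $T^*\M$ \cite{Wei}. Then $(\iota_0,\iota_1)$ becomes a smooth embedding $j:\T^d\to\M$ with a $C^s$-small covector field $\alpha$ along it, and $j^*\alpha=d\phi$ for a small function $\phi$.

We need a smooth $C^{s+1}$-small function $H$, supported near $\gamma$, with $dH\circ j=\alpha$. In each of finitely many fixed charts $(X,Y)$, the image of $j$ is a graph $Y=w(X)$ with $\|w\|_{C^s}$ bounded. The function $\phi(X)+\alpha_Y(X)\cdot(Y-w(X))$ has differential
\[
\big(\alpha_X+\p\alpha_Y\cdot(Y-w)\big)dX+\alpha_Y\,dY .
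\]
On the graph this equals $\alpha$, and its derivatives up to order $s$ there are $O(\|\alpha\|_{C^s})$. A partition of unity gives a smooth $H_0$ with the same properties along the whole torus.

The intrinsic and ambient distances on the torus are uniformly comparable. So Whitney's extension theorem \cite{Whi} gives a function $H_1$, smooth off the torus, with the same $(s+1)$-jet along it and with $\|H_1\|_{C^{s+1}}=O(\|\alpha\|_{C^s})$. Take $H_1+\chi(H_0-H_1)$, where $\chi$ is a cut-off at a very small distance from the torus, and multiply by a fixed cut-off near $\gamma$. This is the required $H$.

The graph of $dH$ defines a smooth symplectic map $G$, $C^s$-close to the identity, with $G\iota_0=\iota_1$. So $\tilde\iota(\T^d)$ is a rotational whiskered torus of $G\circ\tilde f$.

\textbf{(3) Restoring the homoclinic.} Fix a small ball around a point $M\in\Gamma$, disjoint from the rest of $\orb\cup\Gamma$. Strong leaves depend continuously on the base point and on the map. So the new whiskers contain points $M^\u$ and $M^\s$ arbitrarily close to $M$, whose backward and forward orbits, respectively, follow $\Gamma$, stay in $\hat V$ and avoid the ball. Compose with a Hamiltonian map supported in the ball that translates $M^\u$ to $M^\s$. It is $C^s$-small, because the ball is fixed.
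\end{proof}

This completes the proof of Theorem~\ref{A}.

\section{One-dimensional tori: proof of Theorem~\ref{B}}

Let $d=1$. By Proposition~\ref{prop:cover} and symmetry, it is enough to prove the covering property for $f$ at arbitrarily small scales. Let $E$ be a large constant, and put
\[
K=\delta^{-100},\qquad \eta=K^{-E},\qquad L=100(E+2),\qquad I=[\rho-\delta,\rho+\delta].
\]
We write $q(b)$ for the denominator of a rational $b$, and $\mathcal F$ for the set of rationals with $q(b)\le K$. Subscripts $1,2$ denote derivatives in the first and second arguments.

\subsection{Reduction to rational states}
A \emph{node} is a state $(a,b)$ with $a,b\in\mathcal F\cap I$. Its \emph{outputs} are the numbers $c$ with
\[
|c-\rho|\le\delta/2,\qquad u(b,c)-v(a,b)\in q(b)^{-1}\Z .
\]
Each output is reached by a step with time in $[\delta^{-1},2K]$. If an output is within $K^2\eta$ of some $c^*\in\mathcal F$, we say that it gives the \emph{child} $(b,c^*)$. A node is \emph{mortal} if every output of it and of its descendants gives a child, and it has no infinite chain of descendants. Thus an immortal node has an output that gives either no child or an immortal child.

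\begin{lem}\label{lem:red}
If every node with $q(b)\ge K^{1/5}$ is immortal, then $f$ has the covering property at scale $\delta$.
\end{lem}

\begin{proof}
Let $\mathcal B=\mathcal B_1\cup\mathcal B_2$, where
\[
\mathcal B_1=\{|a-\rho|\le2\delta,\ b\in I,\ \operatorname{dist}(b,\mathcal F)\ge\eta\},
\]
and $\mathcal B_2$ is the union of the boxes $\{|a-a^*|\le3\eta,\ |b-b^*|\le\eta\}$ over the immortal nodes $(a^*,b^*)$. For large $E$ we have $(\rho,\rho)\in\mathcal B_1$.

Let $(a,b)$ be within $\delta^L$ of the box of $(a^*,b^*)$. Take an output of this node that gives no child or an immortal one. With the same time, $(a,b)$ steps to $(b,c)$ with $c$ within $O(K\eta)$ of this output. If $\operatorname{dist}(c,\mathcal F)\ge\eta$, then $(b,c)\in\mathcal B_1$. Otherwise $(b,c)$ is in the box of the immortal child.

Let $(a,b)$ be within $\delta^L$ of $\mathcal B_1$. By Dirichlet's theorem there is $q\le K$ with $\eta/2\le\|qb\|\le1/K$. So the frequencies $c$ that can be reached with times at most $\delta^{-L}$ are $O(1/K)$-dense in $I$. If one of them is at distance at least $\eta$ from $\mathcal F$, we are in $\mathcal B_1$. Otherwise take two of them near $\rho$ at mutual distance $\asymp1/K$. The fractions close to them are distinct, so one of these, say $c^*$, has $q(c^*)\gtrsim K^{1/2}$.

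From the corresponding state $(b,c)$ the reachable frequencies are $O(K^{-1/2})$-dense in $I$. By the same argument we reach either $\mathcal B_1$, or a state $(c,e)$ with $e$ within $\eta$ of $e^*\in\mathcal F\cap I$ and $q(e^*)\gtrsim K^{1/4}$. The node $(c^*,e^*)$ is immortal, so $(c,e)\in\mathcal B_2$.
\end{proof}

From now on we assume, for a contradiction, that for \emph{every} small $\delta$ there is a mortal node with $q(b)\ge K^{1/5}$. Among this node and its descendants choose one with the largest value $Q$ of $q(b)$, and call it the \emph{root}. Then $Q^{-1/20}\le\delta\le Q^{-1/100}$, and all descendants of the root have $q(b)\le Q$.

Implied constants do not depend on $\delta$. We write $X\approx Y$ if $X-Y=O(K^{E_0-E})$, where $E_0$ is an absolute constant that may grow from line to line, and we take $E$ much larger than its final value. We shall use three facts.

\emph{Interpolation.} Let a function with bounded $C^{n-3}$ norm be $\approx0$ on a set that is $Q^{-1/2}$-dense in a subinterval of $I$ of length $\asymp\delta$. Then the function and its first three derivatives are $\approx0$ on $I$. This follows from Lagrange interpolation at $L+10$ well-separated points, and it also applies when we interpolate derivatives of low order.

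\emph{Sieve.} Suppose that each prime factor of a non-zero integer $W=Q^{O(1)}$ forbids at most two residue classes, and not all of them. Then the integers that are not forbidden have gaps $Q^{o(1)}$. Indeed, if $W$ has $t$ prime factors, inclusion--exclusion gives density at least $3^{-t}$ with error at most $3^t=Q^{o(1)}$.

\emph{Preservation of area.} We have
\begin{equation}\label{area}
u_2(a,a)+v_1(a,a)\approx0\qquad(a\in I).
\end{equation}
This is the symplecticity of the scattering map \cite{DLS}, which takes $(u(a,b),a)$ to $(v(a,b),b)$. In detail, on $W^\s_\loc(\A)$ the difference between $\Omega$ and the pull-back of $\Omega|_\A$ along the strong leaves is $T_0$-invariant and vanishes on $\A$. Iterating $\delta^{-1}$ times shows that it is exponentially small for $\omega\in I$, and the same holds on $W^\u_\loc(\A)$. Writing $\Omega|_\A=R(\omega)\,d\omega\wedge d\pp$, we get $R(a)\,da\wedge du\approx R(b)\,db\wedge dv$. At $b=a$ this is \eqref{area}.

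\subsection{The children of a mortal node}
Let $(a,b)$ be the root or one of its descendants, with $q=q(b)\asymp Q$. Its children $(b,c_j)$ satisfy $u(b,c_j)-v(a,b)\approx j/q$, where $j=O(Q)$ runs over $\asymp\delta Q$ consecutive integers. So $c_j\approx\mathsf h(j/q)$, where $\mathsf h$ is the inverse of $u(b,\cdot)-v(a,b)$. The $c_j$ are distinct and have denominators at most $Q$.

\begin{lem}\label{lem:mob}
There are integers $A,B,C,D$ without a common factor such that
\[
c_j=\frac{Aj+B}{Cj+D},\qquad A,C=O(1),\qquad |Cj+D|\asymp Q,\qquad \frac{2C}{A-C\rho}=\frac{u_{22}}{u_2}(\rho,\rho).
\]
The indices $j$ for which this fraction is reduced have gaps $Q^{o(1)}$.
\end{lem}

\begin{proof}
For $r=1,2$, take $2r+2$ indices among six consecutive ones. Let $\Delta_r$ be the determinant with rows $(1,j,\dots,j^r,c_j,jc_j,\dots,j^rc_j)$. It is unchanged by a shift of $j$, and it is a rational number with denominator at most $Q^{2r+2}$.

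Expand $\mathsf h$ in a Taylor series with coefficients $\mathsf h_i$, and use the first $r+1$ columns to remove the powers $j^0,\dots,j^r$ from the others. This gives $\Delta_2=O(q^{-9})$, so $\Delta_2=0$. It also gives
\[
\Delta_1=\pm\mathsf V q^{-4}\big(\mathsf h_2^2-\mathsf h_1\mathsf h_3+O(1/q)\big)=\pm\mathsf V q^{-4}\big(\mathcal S+O(\delta)\big),
\]
where $\mathsf V\ne0$ is the Vandermonde determinant of the indices and $\mathcal S$ is a constant that depends only on $u$.

Suppose that $\mathcal S\ne0$, so that $\Delta_1\neq0$. Since $\Delta_2=0$, on any six consecutive indices we have $\mathsf R(j)c_j=\mathsf P(j)$ for a non-zero pair of polynomials of degree at most two. As no relation of degree one holds at four of these indices, $\mathsf P$ and $\mathsf R$ are coprime and one of them has degree two. Overlapping blocks share five points, so they give the same rational function. Thus $c_j=\mathsf P(j)/\mathsf R(j)$ for all $j$. By Cramer's rule we may take integer coefficients of size $Q^{O(1)}$, without a common factor.

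Then $\gcd(\mathsf P(j),\mathsf R(j))$ divides a fixed non-zero integer of size $Q^{O(1)}$, by the theory of resultants. Each odd prime divides this gcd on at most two residue classes, and on some class modulo $4$ the gcd is not divisible by $4$. By the sieve, the gcd is at most $2$ on a set of indices with gaps $Q^{o(1)}$. On this set $\mathsf P(j),\mathsf R(j)=O(Q)$. Taking three such indices at mutual distances $\asymp\delta Q$, we find that the coefficients of $j^2$ are $O(\delta^{-2}Q^{-1})$. So they vanish, a contradiction.

Hence $\mathcal S=0$ and $\Delta_1=O(\delta Q^{-4})$, which forces $\Delta_1=0$. Any four consecutive $c_j$ therefore lie on a M\"obius function of $j$, which is non-degenerate because the $c_j$ are distinct. Three points determine it, so it is the same for all $j$. Write it with integers $A,B,C,D=Q^{O(1)}$ without a common factor. The sieve, applied to the primes dividing $AD-BC$, gives the claim on reduced fractions.

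With $R_j=Cj+D$, we have the identities and estimates
\[
\frac{A-Cc_{j-1}}{R_j}=c_j-c_{j-1}=\frac{\mathsf h'}{q}+O(q^{-2}),\qquad
\frac{2C}{R_j}=1-\frac{c_j-c_{j-1}}{c_{j-1}-c_{j-2}}=-\frac{\mathsf h''}{q\mathsf h'}+O(q^{-2}).
\]
At a reduced fraction $|R_j|\le Q$, so $A,C=O(1)$. Since $\rho$ is irrational, $|A-Cc_j|\asymp1$, and hence $|R_j|\asymp Q$ for all $j$. Dividing the two relations gives $2C/(A-C\rho)=(u_{22}/u_2)(\rho,\rho)+O(\delta)$. There are finitely many possible pairs $(A,C)$, so the error is zero for small $\delta$.
\end{proof}

\subsection{The model is affine}
By Lemma~\ref{lem:mob}, the point $A/C\in\Q\cup\{\infty\}$ depends neither on the node nor on $\delta$. Take $\mathsf g\in SL_2(\Z)$ sending it to $\infty$, and let $t(\omega)=\mathsf g_{21}\omega+\mathsf g_{22}$. Use $\mathsf g(\omega)$ as the new frequency, and $u(b,c)/t(b)$, $v(a,b)/t(b)$ as the new functions $u,v$. We have $q(\mathsf g(b))=|t(b)|q(b)$ and $\mathsf g'=t^{-2}$. So the equation for outputs, relation \eqref{area} and Lemma~\ref{lem:mob} keep their form, while $I$ and the denominators change by bounded factors. In the new variables $C=0$, and we take $D>0$.

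For a node as in Lemma~\ref{lem:mob} we now have $u(b,c)-v(a,b)\approx(Dc-B)/(Aq(b))$ at $c=c_j$, hence on $I$ by interpolation. Put
\[
\kappa(b)=u_2(b,\rho)\ne0,\qquad \phi(a,b)=u(b,\rho)-\rho\kappa(b)-v(a,b).
\]
Then, for such a node,
\begin{equation}\label{int}
u_{22}(b,\cdot)\approx0,\qquad Aq(b)\kappa(b)\approx D,\qquad Aq(b)\phi(a,b)\approx-B .
\end{equation}

\begin{lem}\label{lem:aff}
Let $\mathcal X$ be the set of reduced $c_j$ of such a node, and $D$ their common denominator. Let $w$ have bounded $C^{n-3}$ norm, and let $m_1=Q^{o(1)}$ be a positive integer such that $m_1Dw(c)$ is $\approx$ an integer for all $c\in\mathcal X$. Then $w$ is $\approx$ an affine function on $I$, together with its first two derivatives. The slope is rational, with denominator $Q^{o(1)}$.
\end{lem}

\begin{proof}
View these integers as a function of the numerator of $c$. The second divided difference at three successive numerators is $O(m_1/D)$, and it is a rational with denominator $Q^{o(1)}$. So it vanishes, and the function is affine. Its slope has denominator $Q^{o(1)}$, since the gaps have this size. Now interpolate.
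\end{proof}

Let $\mathcal X$ and $D$ correspond to the root. For $a\in\mathcal X$, let $\mathcal X_a$, $D_a$, $A_a$ correspond to the child of the root that ends in $a$. Relations \eqref{int} hold for these children and for the grandchildren $(a,b)$, $b\in\mathcal X_a$. Let $A_0=O(1)$ be a common multiple of all the numbers $A$ involved.

Apply \eqref{int} to the children. By interpolation $u_{22}\approx0$ on $I^2$, so
\[
u(b,c)-v(a,b)\approx\kappa(b)c+\phi(a,b)\quad\text{on }I^3 .
\]
Lemma~\ref{lem:aff} on $\mathcal X$ gives $\kappa''\approx0$.

Apply \eqref{int} to the grandchildren. By Lemma~\ref{lem:aff} on $\mathcal X_a$, the function $\phi(a,\cdot)$ is $\approx$ affine, with a slope of denominator $Q^{o(1)}$. The slopes for different $a\in\mathcal X$ differ by $O(\delta)=O(Q^{-1/100})$, so they all equal one rational $\alpha$. Interpolating in $a$, we get
\[
\phi(a,b)\approx\alpha b+\beta(a),\qquad \beta(a):=\phi(a,\rho)-\alpha\rho,
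\]
on $I^2$, together with first derivatives. By \eqref{area},
\[
\beta'(a)\approx\phi_1(a,a)=-v_1(a,a)\approx u_2(a,a)\approx\kappa(a).
\]

For $a\in\mathcal X$ and $b\in\mathcal X_a$, the number $A_0D_a\phi(a,b)$ is $\approx$ an integer, and $D_ab$ is an integer. So $q(\alpha)A_0D_a\beta(a)$ is $\approx$ an integer. Since $D_a\approx A_aD\kappa(a)$, so is $q(\alpha)A_0^2D\,\kappa(a)\beta(a)$. Lemma~\ref{lem:aff} gives $(\kappa\beta)''\approx0$. But $\kappa''\approx0$ and $\beta'\approx\kappa$ give $(\kappa\beta)''\approx3\kappa\kappa'$. Hence $\kappa'\approx0$, and
\begin{equation}\label{affine}
u(b,c)-v(a,b)\approx\kappa_0(a+c)+\alpha_0b+\beta_0\quad\text{on }I^3 .
\end{equation}
Here $\kappa_0\ne0$, $\alpha_0$ and $\beta_0$ come from the Taylor expansion at $\rho$ and do not depend on $\delta$.

By \eqref{int} and $\alpha_0\approx\alpha$, each of these three numbers is $\approx$ a fraction with denominator at most $K^5$. This holds for all large $K$. The fractions for $K$ and for $K'\in[K,2K]$ are too close to be different, so they are eventually constant. Therefore $\kappa_0,\alpha_0,\beta_0\in\Q$.

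\subsection{The rational affine model}
By \eqref{affine}, a child $(b,c)$ of the root or of any descendant $(a,b)$ satisfies $\kappa_0(a+c)+\alpha_0b+\beta_0\approx j/q(b)$. Both sides are rationals whose difference has denominator $O(K^3)$, so they are equal. With $\tau=1/\kappa_0$ and fixed $\alpha_1,\beta_1\in\Q$, this reads
\begin{equation}\label{exact}
c=-a+(\alpha_1+\tau k)b+\tau\ell+\beta_1,\qquad k,\ell\in\Z .
\end{equation}
Conversely, every solution $c$ of \eqref{exact} in an interval of length $\asymp\delta$ around $\rho$ is close to an output, and so gives a child. We construct an infinite chain of descendants of the root.

For a prime $p$ put $\mathsf n_p(a,b)=\max(|a|_p,|b|_p,1)$. The product of the $\mathsf n_p$ is the least common multiple of $q(a)$ and $q(b)$. If $\alpha_1,\tau\in\Z_p$, then $\max(\mathsf n_p,|\beta_1|_p)$ is preserved by \eqref{exact}.

Let $p$ be one of the finitely many other primes. Choose $k_p\in\{0,1\}$ with $|\alpha_1+\tau k_p|_p>1$. By Hensel's lemma, $\alpha_1+\tau k_p=\mu+\mu^{-1}$ with $\mu\in\Q_p$ and $|\mu|_p>1$. The form $\zeta(a,b)=b-a/\mu$ satisfies $|\zeta|_p\le\mathsf n_p$ and
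\[
\zeta(b,c)=\mu\,\zeta(a,b)+\tau(k-k_p)b+(\tau\ell+\beta_1),
\]
where the last term has norm at most a constant $C_p\ge1$. Fix a small $\theta>0$, and call a state \emph{escaping} if $|\zeta|_p\ge\max(\theta\mathsf n_p,C_p)$.
\begin{itemize}[nosep]
\item If the state is escaping and $|\tau(k-k_p)|_p\le\theta$, then $|\zeta|_p$ is multiplied by $|\mu|_p$, and $\mathsf n_p$ by at most $|\mu|_p$. The next state is escaping.
\item If $\mathsf n_p$ exceeds a large constant and the state is not escaping, then $|b|_p=\mathsf n_p/|\mu|_p$. For $k\equiv k_p+1\pmod p$ the middle term dominates. The new $|\zeta|_p$ equals $|\tau/\mu|_p\,\mathsf n_p$, and the new $\mathsf n_p$ is at most $\max(|\mu|_p,|\tau|_p)\,\mathsf n_p$. For small $\theta$ the next state is escaping.
\end{itemize}
So, by prescribing $k$ modulo a fixed power of $p$ at each step, we keep $\mathsf n_p$ above a fixed fraction of its initial value. By the Chinese remainder theorem there is a fixed $m_0$ such that prescribing $k$ modulo $m_0$ at each step keeps $\operatorname{lcm}(q(a),q(b))\gtrsim Q$ along any chain from the root. The constant does not depend on the length of the chain.

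The values $c$ allowed by this prescription contain an arithmetic progression with difference $m_0\tau/q(b)$. If $q(b)\gtrsim Q^{1/3}$, this difference is $o(\delta)$, so two consecutive terms give children. If $q(b)\ge Q^{2/3}$, one of the two has $q(c)\gtrsim Q^{1/3}$, because they differ by $O(Q^{-2/3})$. If $q(b)<Q^{2/3}$, both do, because $q(b)q(c)\gtrsim Q$. So the chain can be continued forever, and the root is not mortal.

This contradiction shows that the hypothesis of Lemma~\ref{lem:red} holds for arbitrarily small $\delta$. Theorem~\ref{B} is proved. \qed

\section{A homoclinic without blenders: proof of Theorem~\ref{C}}\label{sec:C}

For $d\ge2$, a symplectic model can have a two-dimensional factor that does not preserve area. We choose the factor so that it halves dyadic denominators.

Let $\rho\in\R^d$ be Diophantine, and let $\mathsf T$ be the matrix that exchanges the first two coordinates. On $\T^{2d}$ with the form $dr\wedge d\pp$, put $F(\pp,r)=(\pp+\rho+\mathsf Tr,\,r)$. Near the point $z^-$ given by $\pp=(\rho_1/2,0,\dots,0)$ and $r=0$, define an affine map $S$ by
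\begin{gather*}
\bar\pp_1=2(\rho_1+r_2),\qquad \rho_1+\bar r_2=2\pp_1,\qquad \bar r_1=-\pp_2/2,\qquad \bar\pp_2=-r_1/2,\\
(\bar\pp_i,\bar r_i)=(-r_i,\pp_i)\quad(i\ge3).
\end{gather*}
It is symplectic, it sends $z^-$ to $\{r=0\}$, and $\p\bar r/\p\pp$ is invertible. Near $z^-$ it coincides with the time-one map of a Hamiltonian $H_t$ on $\T^{2d}$.

Let $\mathsf A$ be a hyperbolic symplectic automorphism of $\T^{2(N-d)}$, and let $w_0$ be a homoclinic point of its fixed point $0$. Take a cut-off $\chi$ that equals $1$ near $w_0$ and vanishes near the rest of the closure of the orbit of $w_0$. Let $G$ be the time-one map of $\chi(w)H_t(\pp,r)$, and put $f=G\circ(F\times\mathsf A)$.

Then $\gamma=\{r=0,w=0\}$ is a whiskered KAM-torus with twist $\mathsf T$. The orbit $\Gamma$ of $(S(z^-),w_0)$ is homoclinic to it, transverse and partially hyperbolic. So (H) holds. In a small neighborhood $\hat V$ of $\gamma\cup\Gamma$ we have $f=F\times\mathsf A$, except near one point of $\Gamma$, where $f=(S\circ F)\times\mathsf A$.

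Put $\omega_1=\rho_1+r_2$. The pair $(\pp_1,\omega_1)$ evolves autonomously: $F$ sends it to $(\pp_1+\omega_1,\omega_1)$, and $S$ sends it to $(2\omega_1,2\pp_1)$. Let $Z_j=\{(\pp_1,\omega_1)\in2^{-j}\Z^2\}$. Then $F$ preserves $Z_j$, and $S$ maps $Z_j$ into $Z_{j-1}$ for $j\ge1$. Since $\rho_1\notin\Z$, the set $Z_0$ does not meet $\hat V$.

Consequently, a forward orbit that starts in $Z_j$ and stays in $\hat V$ meets the map $S$ fewer than $j$ times. From then on the vector $\p_{\pp_1}$ is invariant along it, so the orbit cannot converge to a hyperbolic set. The discs $\{(\pp,r)\}\times W^\u_\loc(0)$ with $(\pp,r)\in\bigcup_jZ_j$ come arbitrarily $C^1$-close to every local strong-unstable leaf of $\gamma$. None of them contains a point whose forward orbit stays in $\hat V$ and converges to a hyperbolic set. So condition (iii) of Definition~\ref{def:conn} fails for every basic set in $\hat V$. \qed

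\end{document}
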